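# Phase separation and valence instability in the CuO₂ plane at realistic hybridization. Rigorous three-band approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove phase separation (PS) in the two-dimensional extended three-band Hubbard model, in the thermodynamic limit and without treating the Cu-O hybridization as small. The conditions are $\Delta>4\max(t_{pd}/\sqrt3,\,t_{pp})$ and $U_d>2\Delta$, which the standard cuprate parameters satisfy. For $U_p=U_{pd}=\infty$ we find the exact ground states at all dopings $0<x<1$. They separate into a Cu-rich and an O-rich phase, and the Cu occupancy jumps by $2x$ when $\Delta$ crosses $U_d/2$. For all sufficiently large finite $U_p$ and $U_{pd}$, the energy remains exactly linear in $x$ outside arbitrarily small neighborhoods of 0 and 1, and no homogeneous ground state exists there. The same holds for any $U_p>\Delta$ if $t_{pp}$ is small and $U_{pd}$ is large.

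## I. Introduction

The repulsion $U_{pd}$ between neighboring Cu and O holes has been part of the three-band description of the cuprates since its beginning [1,2]. In the atomic limit it makes doped holes cluster [3]. Weak-coupling and slave-boson calculations found that it drives a charge-transfer instability accompanied by phase separation (PS) [4]. For the Cu-O chain, PS was found numerically [5,6], and Sano and Ōno noted that it ends at $U_d=2\Delta$ [6].

Simón and Aligia [7] treated the plane with realistic $U_d$. They reduced the model to one band and solved it on ten cells and with slave bosons. They found that PS sets in for $U_{pd}\gtrsim2$ eV at large doping and grows with $U_{pd}$ and $U_d$. They also found a valence instability (VI), an abrupt change of the Cu occupancy with $\Delta$ at fixed doping. These conclusions rest on a truncation of the Hilbert space, followed by a small cluster or a mean field. Recent large-scale calculations mainly address stripes and pairing [8]. To our knowledge, PS has not been proved for the plane with hoppings of the size found in the cuprates.

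The available rigorous methods do not apply directly. Quantum Pirogov-Sinai theory [9] treats small perturbations of a classical Hamiltonian, whereas here $t_{pd}/\Delta\approx0.36$ and both phases carry spins with no uniform gap. Yarotsky's theorem [10] allows relatively bounded perturbations, but starts from a unique gapped ground state. Yin and Lucas [11] allow gapless phases, but perturb a classical model and obtain coexistence from a symmetry. No symmetry relates the two phases here.

In this paper we keep all three bands and prove PS at strong repulsion, with the one-particle parameters at their physical values. The proof has two parts. The first is an operator inequality for one CuO₄ plaquette which contains the hoppings exactly. It follows the method of cluster lower bounds and optimal ground states [12]. The second is a variational contour argument showing that coexistence survives at finite repulsion. It borrows induction on contour size from Zahradník [13], the IMS localization formula [14], and the idea of a Peierls bound for quantum ground states [11].

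Section II gives the Hamiltonian and three lemmas. Section III contains the results, and Section IV discusses their scope.

## II. Reduction of the three-band Hamiltonian to plaquettes and contours

The Cu sites $i$ form a square lattice, with an O site $j=\langle ii'\rangle$ on each bond. Plaquette $i$ consists of Cu $i$ and the set $O_i$ of its four O neighbors. In the hole representation,

$$H=\Delta\sum_j n_j+U_d\sum_i n_{i\uparrow}n_{i\downarrow}+U_p\sum_j n_{j\uparrow}n_{j\downarrow}+U_{pd}\sum_{j=\langle ii'\rangle}n_j(n_i+n_{i'})+\sum_iT_i, \tag{1}$$

$$T_i=t_{pd}\sum_{j\in O_i,\sigma}(p^\dagger_{j\sigma}d_{i\sigma}+{\rm h.c.})-t_{pp}\sum_{\langle jj'\rangle\subset O_i,\sigma}(p^\dagger_{j\sigma}p_{j'\sigma}+{\rm h.c.}),$$

with $t_{pd},t_{pp}\ge0$. This is the model of Ref. [7].

There are $1+x$ holes per cell, of which $n_d$ are on Cu and $n_p$ on O. The ground-state energy per cell in the thermodynamic limit, $E(x)$, is convex. A *ground state* will mean a translation-invariant state of the infinite plane with doping $x$ and energy $E(x)$ per cell. Averaging over the global phase, we may assume that it commutes with the particle number.

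Our hypothesis is

$$\Delta>\Delta_0\equiv4\max(t_{pd}/\sqrt3,\ t_{pp}),\qquad U_d>2\Delta. \tag{2}$$

We write $U=\min(U_p,U_{pd})$. The letter $C$ denotes constants that depend only on $\Delta$, $t_{pd}$, $U_d$ and an upper bound on $t_{pp}$. Distances are taken in the maximum norm.

### A. The plaquette inequality

A plaquette is of *type A* if its Cu holds one hole and its O sites are empty. It is of *type B* if its Cu is empty and each O holds one hole. Otherwise it is a *defect*. The corresponding projectors are $\pi_i^A$, $\pi_i^B$ and $b_i$. Neighboring plaquettes share an O site, so types A and B are never neighbors.

The local doping is $q_i=n_i+\frac12\sum_{j\in O_i}n_j-1$. It equals 0 for type A and 1 for type B, and always lies in $[-1,5]$. Let $s_i=1$ if $n_i\ge1$, and $s_i=0$ otherwise. Then

$$H-2\Delta\sum_iq_i=\sum_ih_i,\qquad h_i=k_i+u_i, \tag{3}$$

where

$$k_i=2\Delta(1-n_i)+U_dn_{i\uparrow}n_{i\downarrow}-\frac\Delta2\sum_{j\in O_i}n_j+\frac\Delta4\sum_{i'}(s_i-s_{i'})+T_i,$$

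$$u_i=\frac12\sum_{j=\langle ii'\rangle\in O_i}\big[U_pn_{j\uparrow}n_{j\downarrow}+U_{pd}\,n_j(n_i+n_{i'})\big].$$

Here $i'$ runs over the four Cu neighbors of $i$. The term in $s_i-s_{i'}$ cancels in the sum over $i$. Its role is to share the energy of an interface between its two sides. Let $P_i$ project on the kernel of $u_i$.

**Lemma 1.** *(a) Under (2) there is $c>0$, independent of $U_p$ and $U_{pd}$, such that*

$$P_ik_iP_i\ge c\,P_ib_i. \tag{4}$$

*For large $U$, with $\varepsilon=C/U$,*

$$h_i\ge c\,b_i-\varepsilon. \tag{5}$$

*If $\Delta>\Delta_0$ and $U_d=2\Delta$, both inequalities hold with $c=0$.*

*(b) Fix $\Delta>4t_{pd}/\sqrt3$, $U_d>2\Delta$ and $U_p>\Delta$. Then (5) holds for large $U_{pd}$, with fixed $c>0$ and $\varepsilon=O(t_{pp}+1/U_{pd})$.*

*Proof.* The occupations $n_{i'}$ commute with $h_i$, so we fix them. Let $m$ be the number of empty Cu neighbors. In the range of $P_i$, only the $m$ O sites facing these neighbors can be occupied. Each holds at most one hole, and only if Cu $i$ is empty.

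The one-particle O-O hopping matrix on these sites has norm at most $\lambda_mt_{pp}$, where $\lambda_m=0,1,\sqrt2,2$ for $m=1,2,3,4$. Table I lists all sectors.

**Table I.** Sectors of $P_ik_iP_i$. The number of O holes is at most $m$.

| Cu holes | O holes | Diagonal energy | Lower bound on O-O hopping |
|---|---|---|---|
| 2 | 0 | $U_d-2\Delta+m\Delta/4$ | 0 |
| 1 | 0 | $m\Delta/4$ | 0 |
| 0 | 0 | $(m+4)\Delta/4$ | 0 |
| 0 | 1 | $(m+2)\Delta/4$ | $-\lambda_mt_{pp}$ |
| 0 | 2 | $m\Delta/4$ | $-2\lambda_mt_{pp}$ |
| 0 | 3 | $(m-2)\Delta/4$ | 0 for $m=3$; $-2t_{pp}$ for $m=4$ |
| 0 | 4 | 0 | 0 |

The projected Cu-O hopping acts only when the plaquette holds a single hole. For $m\ge1$ it couples rows two and four, with norm $\sqrt m\,t_{pd}$. Since $t_{pp}<\Delta/4$ and $m-\lambda_m\ge1$, the lowest energy in this sector is at least the lowest eigenvalue of

$$\begin{pmatrix}m\Delta/4&-\sqrt m\,t_{pd}\\-\sqrt m\,t_{pd}&3\Delta/4\end{pmatrix}.$$

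This is positive because $3\Delta^2>16t_{pd}^2$.

Rows five and six are strictly positive because $2\lambda_m\le m$ and $t_{pp}<\Delta/4$. Rows one and three are strictly positive as well. The remaining states are type A with $m=0$, and type B. Both are eigenstates with eigenvalue zero. This proves (4). At $U_d=2\Delta$ only row one loses strictness.

Put $C_0=\|k_i\|$ and $P^\perp=1-P_i$. We have $u_i\ge\frac U2P^\perp$ and

$$P_ik_iP^\perp+{\rm h.c.}\ge-\varepsilon P_i-(C_0^2/\varepsilon)P^\perp .$$

The choice $\varepsilon=4C_0^2/U$ gives (5) for $U\ge4(C_0+c)$.

For (b), first set $t_{pp}=0$, move the $U_p$ term into $k_i$, and project on the kernel of the $U_{pd}$ term alone. The new states contain doubly occupied O sites, and the projected hopping does not act on them. Each such site raises the energy by $(U_p-\Delta)/2$ above a nonnegative entry of Table I. So (4) and (5) follow as before. Restoring $t_{pp}$ changes $h_i$ by $O(t_{pp})$. ∎

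### B. The energy of a domain

The error $\varepsilon$ in (5) is proportional to the area, so (5) is useless for large domains. We replace it there by a bound with the exact bulk energy. Define

$$h_i(\nu)=h_i-\nu q_i,\qquad f(x)=E(x)-2\Delta x,\qquad G(\nu)=\min_x\,[f(x)-\nu x].$$

On a torus $\Lambda$, the lowest eigenvalue of $K(\nu)=\sum_ih_i(\nu)$ is $G(\nu)|\Lambda|+o(|\Lambda|)$.

We transfer a ground state to the torus by restricting it to a square and averaging over torus translations. Local expectations change by $o(1)$ as the torus grows. For $S\subset\Lambda$, let $\partial S$ be the set of sites within distance 3 of both $S$ and its complement.

**Lemma 2.** *Let $X$ be A or B, and let $|\nu|\le1$. Suppose a ground state $\omega$ has $\omega(h_i(\nu))=G(\nu)$, $\omega(1-\pi_i^X)\le\delta$ and $\omega(b_i)\le\beta$. Then, uniformly in $S$ and in the number-conserving state $\psi$,*

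$$\sum_{i\in S}\psi(h_i(\nu))\ge G(\nu)|S|-C\sum_{i\in\partial S}\Big[\psi(1-\pi_i^X)+\sqrt{\psi(b_i)}+\delta+\sqrt\beta\Big]-o(|\Lambda|). \tag{6}$$

*Proof.* Call an O site *cut* if exactly one of its Cu neighbors is in $S$. We first reset some orbitals.

- For $X=A$, empty the cut sites.
- For $X=B$, put one spin-up hole on each cut site and empty both of its Cu neighbors.

On the remaining orbitals use the restriction of $\psi$ inside $S$ and that of $\omega$ outside. All three factors are even states, so their product $\chi$ is a state.

We compare $\chi(h_i(\nu))$ with its value in $\psi$ for $i\in S$, and with its value in $\omega$ for $i\notin S$. No term of $u_i$ increases. The rest of $h_i(\nu)$ is bounded by $C$, and changes only if $i$ is next to a cut site or is a nearest neighbor of such a Cu.

For these $i$, each hopping term either keeps its expectation or has it replaced by zero. A term of $T_i$ has no matrix element between two non-defect states of plaquette $i$. By the Cauchy-Schwarz inequality, its expectation was at most $C\sqrt{\psi(b_i)}$ or $C\sqrt{\omega(b_i)}$ in absolute value.

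For the diagonal part, sample the occupations of $\psi$ and $\omega$ independently. Its value is unchanged if plaquette $i$ and its four neighbors are of type $X$ in both samples. These five plaquettes belong to $\partial S$.

Hence $\chi(K(\nu))$ is at most $\sum_{i\in S}\psi(h_i(\nu))+G(\nu)|\Lambda\setminus S|$, plus the error terms in (6). The variational bound $\chi(K(\nu))\ge G(\nu)|\Lambda|-o(|\Lambda|)$ finishes the proof. ∎

### C. Locating the domains

Measuring an interface exactly would destroy a kinetic energy of order $t_{pd}$ per unit length. We therefore measure it weakly, on a coarse scale.

Divide the torus into $L\times L$ blocks, with $L\ge10$. Put $M=\kappa L$, with $0<\kappa\le1/10$. Two blocks *touch* if they share a side or a corner. The *window* of a block $y$ is the $3\times3$ square of blocks centered on it, and $N_y$ is the number of defects in this window.

Suppose $N_y<2M$. The window then has rows and columns without defects. Each is of a single type, and they cross, so they all have the same type. We call this the type of $y$. A plaquette not of this type lies in a row with a defect and in a column with a defect, so there are at most $N_y^2$ such plaquettes. Touching blocks that both have fewer than $2M$ defects in their windows have the same type, because the windows overlap in a square of side $2L$.

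Given the occupation configuration $\xi$, label the blocks independently. Block $y$ is *dirty* with probability $\sin^2\theta_y$, where

$$\theta_y=\frac\pi2\min\{1,\max(0,N_y/M-1)\}.$$

Otherwise it is *clean* and is labeled by its type. Thus dirty blocks have $N_y>M$ and clean blocks have $N_y<2M$.

A *contour* is a connected component of dirty blocks, with touching as adjacency. Fix an integer $\ell\ge0$ and take the torus much larger than $\ell$ blocks. A contour is *large* if its diameter, in blocks, is at least $\ell$. Let $\Gamma$ be the union of the large contours.

We now erase the small contours. Color each clean block by its type and each dirty block A. Every side separating two colors borders a dirty block, and so belongs to one contour. The dirty blocks around a corner all lie in one contour, so the sides belonging to a contour form closed curves. For a small contour $\gamma$, these curves bound a set $I_\gamma$ contained in the bounding rectangle of $\gamma$. Interchange the colors in each $I_\gamma$, and call the resulting coloring $\tau$. It has two properties.

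1. Blocks outside $\Gamma$ that share a side have the same $\tau$. Hence touching blocks have the same $\tau$ if one of them is at distance at least 2 from $\Gamma$.
2. A block at distance 1 from $\Gamma$ is clean, and $\tau$ equals its type.

The first holds because the only remaining color boundaries belong to large contours. For the second, take a large contour together with the blocks touching it. This set is connected through sides and contains no block of a small contour $\gamma$, so it does not cross the boundary of $I_\gamma$. It is too large to lie inside $I_\gamma$, so it lies outside.

Write $R=(\Gamma,\tau)$. Let $F_R$ be the diagonal operator with entries $\sqrt{{\rm Prob}(R|\xi)}$, so that $\sum_RF_R^2=1$. Given a ground state $\varphi$, define

$$p_R=\varphi(F_R^2),\qquad\psi_R=\varphi(F_R\,\cdot\,F_R)/p_R .$$

Probabilities below refer to drawing $\xi$ from $\varphi$ and then drawing the labels. Let $D_r$ be the probability that a given block lies in a contour of diameter at least $r$. We set $D_r=1$ for $r<0$.

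**Lemma 3.** *The measurement raises the mean energy by a controlled amount:*

$$\sum_Rp_R\,\psi_R(K(\nu))\le\varphi(K(\nu))+C\kappa^{-2}D_{\ell/2-3}\,\frac{|\Lambda|}{L^2}. \tag{7}$$

*Proof.* Diagonal terms are unaffected. A hopping matrix element between $\xi$ and $\xi'$ is multiplied by $1-\mathcal H(\xi,\xi')$, where

$$\mathcal H(\xi,\xi')=1-\sum_R\sqrt{{\rm Prob}(R|\xi)\,{\rm Prob}(R|\xi')}$$

is the squared Hellinger distance. A density matrix satisfies $2|\rho_{\xi\xi'}|\le\rho_{\xi\xi}+\rho_{\xi'\xi'}$. So it suffices to bound the mean of $\mathcal H$ for each of the $O(L^2)$ hopping terms in a block $y$.

A hop changes $N_z$ by at most 5, and only for $z$ in the $5\times5$ square $J$ of blocks centered on $y$. It does not change the type of a window that has a type before and after, since some defect-free row is untouched. The labels outside $J$ therefore have the same law for $\xi$ and $\xi'$. On $J$, the two laws have squared Hellinger distance

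$$1-\prod_{z\in J}\cos(\theta_z-\theta_z')\le C/M^2 .$$

The squared Hellinger distance is jointly convex and does not increase under maps. Conditioning on the labels outside $J$, we find that $\mathcal H$ is at most $C/M^2$ times the probability that $R$ still depends on the labels in $J$.

Such a dependence requires that, for some labeling of $J$, a large contour comes within distance 3 of $y$. Indeed, otherwise $\Gamma$ and the color boundaries of $\tau$ are fixed. So is $\tau$ far from $y$, and hence $\tau$ everywhere.

For $\ell\ge6$, that contour contains a chain of dirty blocks outside $J$, running from distance 3 to distance at least $\ell/2$ from $y$. The chain depends only on labels outside $J$, and its probability is at most $24D_{\ell/2-3}$. For $\ell<6$ we bound the probability by 1. Since $L^2/M^2=\kappa^{-2}$, Eq. (7) follows. ∎

## III. Results

We begin with infinite repulsion, where the Hamiltonian is projected on the states with all $u_i=0$.

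**Theorem 1.** *Let $U_p=U_{pd}=\infty$, $\Delta>\Delta_0$, $U_d>2\Delta_0$ and $0\le x\le1$. Then*

$$E(x)=x\min(2\Delta,U_d). \tag{8}$$

*(a) If $2\Delta<U_d$, every ground state is a mixture of a state with all plaquettes of type A and a state with all plaquettes of type B. The weights are $1-x$ and $x$, and $n_d=1-x$.*

*(b) If $2\Delta>U_d$, every ground state has $n_p=0$ and $n_d=1+x$.*

*For $t_{pp}\ge t_{pd}/\sqrt3$ the threshold $\Delta_0$ is optimal.*

*Proof.* Let $2\Delta\le U_d$. By (3) and (4), a translation-invariant state has energy at least $2\Delta x+c\langle b_i\rangle$ per cell. The pure A and B states have energies 0 and $2\Delta$, so their mixture attains $2\Delta x$. For $2\Delta<U_d$ we have $c>0$, so a ground state has no defects. All its plaquettes then have the same type, which gives (a).

For $2\Delta>U_d$, apply the bound at $\Delta=U_d/2$ and add the remaining O energy. The energy is at least $U_dx+(\Delta-U_d/2)n_p$. States with empty O sites and one or two holes on every Cu attain $U_dx$. This gives (b).

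Finally let $\Delta<4t_{pp}$. Leave the Cu sites empty and put spin-polarized holes in the O band, whose top is at $\Delta+4t_{pp}$. As $x\to1$ the energy of this state is

$$2\Delta x+(\Delta-4t_{pp}+o(1))(1-x)<2\Delta x .$$

So (8) fails when $U_d>2\Delta$ and $\Delta<4t_{pp}$. ∎

At every fixed doping, $n_d$ therefore jumps by $2x$ at $\Delta=U_d/2$. We now turn to finite repulsion, where neither phase is known exactly.

**Theorem 2.** *Assume (2) and let $0<\eta<1/4$. There is a finite $U_0$ such that the following hold for all $U_p,U_{pd}\ge U_0$.*

*(a) $E(x)$ is exactly linear on $[\eta,1-\eta]$.*

*(b) Every ground state with $x\in[\eta,1-\eta]$ satisfies $|n_d-(1-x)|\le\eta^2$ and*

$$\langle(s_i-s_{i'})^2\rangle\le\eta^2\qquad\text{for all Cu sites }i,i'. \tag{9}$$

*The same conclusions hold at fixed $\Delta>4t_{pd}/\sqrt3$, $U_d>2\Delta$ and $U_p>\Delta$, for all sufficiently small $t_{pp}$ and sufficiently large $U_{pd}$.*

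*Proof.* By Lemma 1 it suffices to assume (5) with fixed $c>0$ and small $\varepsilon$. We may also decrease $\eta$. The parameters will be chosen in the order $\kappa,\eta,L,\varepsilon$.

**Step 1. Reference states.** By (5), $f\ge-\varepsilon$. The pure A and B trial states and convexity give $f\le0$ on $[0,1]$. Thus $G\le0$, and every ground state with $x\in[0,1]$ has

$$\langle b_i\rangle\le\beta\equiv\varepsilon/c .$$

Since $n_i+q_i=1$ on plaquettes of both types, $|n_d-(1-x)|\le6\beta$. This proves the first claim in (b).

Let $\nu_A$ be the left derivative of $f$ at $\eta$, and $\nu_B$ its right derivative at $1-\eta$. Let $\varphi$ be any ground state with $x\in[\eta,1-\eta]$, and let $\nu$ be a subgradient of $f$ at $x$. Then $\varphi(h_i(\nu))=G(\nu)$ and

$$-\varepsilon/\eta\le\nu_A\le\nu\le\nu_B\le\varepsilon/\eta .$$

Part (a) is the statement that $\nu_A=\nu_B$.

Take ground states $\omega_A$ and $\omega_B$ with dopings $\eta$ and $1-\eta$. They satisfy the hypotheses of Lemma 2 for types A and B, at $\nu_A$ and $\nu_B$ respectively, with $\delta=\eta+5\beta$. The definition of $G$ also gives

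$$G(\nu_A)\ge G(\nu)+(\nu-\nu_A)\eta,\qquad G(\nu_B)\ge G(\nu)-(\nu_B-\nu)(1-\eta). \tag{10}$$

**Step 2. The energy cost of large contours.** Fix $\ell$ and an outcome $R$, and let $|\Gamma|$ be the number of blocks in $\Gamma$. Let $W$ be the union of their windows. For an integer $v\in[3,L-3]$, let $Z$ be the set of sites within distance $v$ of $W$. Divide the other sites into $S_A$ and $S_B$ according to $\tau$.

Every window of $\Gamma$ holds more than $M$ defects, and a site lies in at most nine windows. Also $|Z|\le25L^2|\Gamma|$. Hence (5) and $G\le0$ give

$$\sum_{i\in Z}\psi_R(h_i(\nu))\ge G(\nu)|Z|+\frac{cM}9|\Gamma|-CL^2\frac\varepsilon\eta|\Gamma|. \tag{11}$$

Apply Lemma 2 to $S_A$ at $\nu_A$, and to $S_B$ at $\nu_B$. By property 1, the sets $S_A$ and $S_B$ are more than $L$ apart. A site of $\partial S_A$ therefore has distance between $v-2$ and $v+3$ from $W$. It lies in a block $z$ at distance exactly 2 from $\Gamma$, and $\tau_z=A$.

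By properties 1 and 2, $z$ lies in the window of a clean block of type A. In the state $\psi_R$, it contains with certainty fewer than $2M$ defects and at most $4M^2$ plaquettes not of type A. The same argument applies to $\partial S_B$.

There are at most $25|\Gamma|$ such blocks, and each site lies in a boundary for at most six values of $v$. Average over $v$ and use the Cauchy-Schwarz inequality for the square roots. The boundary terms in (6) then total at most

$$\frac{C|\Gamma|}L\Big[4M^2+L\sqrt{2M}+L^2(\delta+\sqrt\beta)\Big]\le CL|\Gamma|\big(\kappa^2+L^{-1/2}+\eta+\sqrt\beta\big).$$

Choose $\kappa$ small, then $\eta$ small, then $L$ large, and then $\varepsilon$ small. These terms and the last term of (11) then sum to less than $cM|\Gamma|/90$.

Now add the three regions, use (10), and average over $R$ and $v$. Insert the result in (7) and let the torus grow at fixed $\ell$. The terms $G(\nu)|\Lambda|$ cancel, leaving

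$$\frac{c\kappa L}{10}D_\ell+L^2\big[(\nu-\nu_A)Y_A+(\nu_B-\nu)Y_B\big]\le C\kappa^{-2}D_{\ell/2-3}. \tag{12}$$

Here $Y_A$ is the mean of $\sum_{i\in S_A}(\eta-q_i)$ per lattice site, and $Y_B$ is the mean of $\sum_{i\in S_B}(q_i-1+\eta)$ per lattice site. All these quantities are averages of local functions, so their limits exist.

**Step 3. The sign of $Y_A$ and $Y_B$.** Call a site *regular* if its block is at distance at least 3 from $\Gamma$ and its plaquette has the type given by $\tau$. Let $r_\ell$ be the density of irregular sites.

Regular sites of type A lie in $S_A$ and have $q_i=0$. Those of type B lie in $S_B$ and have $q_i=1$. Since $\eta\le x\le1-\eta$ and $|q_i|\le5$, each kind has density at least $\eta-6r_\ell$. Therefore

$$Y_A,\,Y_B\ge\eta^2-11r_\ell. \tag{13}$$

Irregular sites have three sources.

- Blocks that are dirty or within distance 2 of $\Gamma$. Their density is at most $26D_0$, and $D_0\le9L^2\beta/M$ by Markov's inequality.
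- Plaquettes in a clean block that are not of its type. There are at most $N_y^2\le2MN_y$ of them in block $y$, so their density is at most $18M\beta$.
- Blocks in some $I_\gamma$. A contour of diameter $d$ has at least $d+1$ blocks, while $|I_\gamma|\le(d+1)^2$. Their density is thus at most $\Sigma_\ell\equiv\sum_{k=0}^{\ell-1}D_k$.

Hence

$$r_\ell\le26D_0+18M\beta+\Sigma_\ell. \tag{14}$$

**Step 4. Induction on $\ell$.** Put $g=10C/(c\kappa^3L)$, with $C$ the constant in (12). Take $L$ large enough that $12g\le\eta^2/44$, so in particular $g<1/4$. Then take $\varepsilon$ small enough that $26D_0+18M\beta\le\eta^2/44$.

We claim that $\Sigma_\ell\le12g$ for all $\ell$. This is trivial for $\ell=0$. If it holds for $\ell$, then (13) and (14) give

$$r_k\le\eta^2/22,\qquad Y_A,\,Y_B\ge\eta^2/2$$

at every cutoff $k\le\ell$. The bracket in (12) is then nonnegative, so $D_k\le gD_{k/2-3}$.

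Sum this over $k\le\ell$. Six terms on the right have a negative index. The others contain each $D_k$ with $k\le\ell$ at most twice. Thus

$$\Sigma_{\ell+1}\le g(6+2\Sigma_{\ell+1}),$$

which gives $\Sigma_{\ell+1}\le12g$ and proves the claim.

It follows that $D_\ell\to0$. For every $\ell$, Eq. (12) now yields

$$\tfrac12L^2\eta^2(\nu_B-\nu_A)\le C\kappa^{-2}D_{\ell/2-3}.$$

Letting $\ell\to\infty$ gives $\nu_A=\nu_B$, which is (a).

If $s_i\ne s_{i'}$, then either one of the two sites is irregular, or their blocks have different $\tau$. In the second case $\Gamma$ must meet a fixed path of side-sharing blocks between them. The probability of this is at most the length of the path times $D_\ell$, which tends to zero. Averaging over translations of the pair, we obtain $\varphi((s_i-s_{i'})^2)\le2\sup_\ell r_\ell\le\eta^2/11$. This proves (9). ∎

Equation (9) shows that the separation is macroscopic. For small $\varepsilon$, $\langle s_i\rangle$ is within $\eta^2$ of $1-x$. It follows that

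$$\langle s_is_{i'}\rangle-\langle s_i\rangle\langle s_{i'}\rangle\ge\eta/4$$

at all distances. No ground state in this doping range is ergodic under translations, so uniform metals, superconductors and stripes of any finite period are excluded.

The transition occurs at a single chemical potential, within $\varepsilon/\eta$ of $2\Delta$. There the doping jumps by at least $1-2\eta$, and $n_d$ jumps by at least $1-2\eta-2\eta^2$. Both the compressibility and the charge-transfer susceptibility are infinite.

At fixed doping we can bound the valence susceptibility $\chi_V=2\,\partial n_d/\partial\Delta$ of Ref. [7] from below.

**Corollary.** *Let $U_d>2\Delta_0$ and $0<x\le1$. For large $U$, the occupancy $n_d$ rises by at least $x$ over an interval of $\Delta$ of width $C/(xU)$ centered on $U_d/2$. The mean of $\chi_V$ over this interval is at least $x^2U/C$.*

*Proof.* Apply (5) with $c=0$ at $\Delta=U_d/2$. For every $\Delta$, the energy per cell is then at least $U_dx-\varepsilon+(\Delta-U_d/2)n_p$. The trial states of Theorem 1 give $E(x)\le x\min(2\Delta,U_d)$.

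Hence $n_p\le\varepsilon/w$ at $\Delta=U_d/2+w$, and $n_p\ge2x-\varepsilon/w$ at $\Delta=U_d/2-w$. Take $w=2\varepsilon/x$ and use $n_d=1+x-n_p$. ∎

## IV. Summary and Discussion

We have proved that strong Cu-O repulsion produces PS in the three-band model of the plane, with no expansion in $t_{pd}/\Delta$. For $t_{pd}=1$ and $t_{pp}=0.5$, as in Ref. [7], condition (2) covers $2.31<\Delta<3.5$ when $U_d=7$, and $2.31<\Delta<5$ when $U_d=10$.

The constrained-density-functional values [15] are $\Delta=3.6$, $t_{pd}=1.3$, $t_{pp}=0.65$ and $U_d=10.5$ eV. They satisfy (2), since $\Delta_0\simeq3.0$ eV. Their $U_p=4$ eV also satisfies the condition $U_p>\Delta$ of the small-$t_{pp}$ case.

Two trends reported in Ref. [7] become exact at infinite repulsion. The PS region grows with $U_d$, its upper boundary being $\Delta=U_d/2$. The valence jump is $2x$, and so is largest at $x=1$. We also find that PS extends to arbitrarily small doping as the repulsions grow.

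In the O-rich phase at infinite repulsion, every normalized O orbital holds one hole on average. This includes the non-bonding orbitals that the one-band reduction discards, so that reduction cannot represent this phase.

The results have limits. We have not evaluated $U_0$, and the proof would give a value far above the physical repulsions. We therefore do not determine the critical $U_{pd}$, or decide whether PS is absent for $U_{pd}\lesssim2$ eV. The physical values of $U_p$ and $t_{pp}$ are covered separately but not together. At finite repulsion we prove a discontinuity of $n_d$ at fixed chemical potential, but at fixed doping only the bound of the Corollary.
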